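\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathrm e}

\title{On the optimal regularity for absolute continuity in Mourre theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
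\maketitle

\begin{abstract}
Let $H$ be a selfadjoint operator, or a bounded dissipative one, satisfying a Mourre estimate with respect to a selfadjoint operator $A$. We determine how regular the commutator $[A,H]$ must be for this estimate to exclude singular spectrum. The answer is a square Dini condition, which is strictly weaker than the condition $\mathcal C^{1,1}(A)$ of the classical theory. Under this condition, a limiting absorption principle holds in $L^p$ with respect to the energy for every finite $p$, and a selfadjoint $H$ is absolutely continuous. For every modulus of continuity that violates it, a compact perturbation of the one-dimensional discrete Laplacian has that regularity, satisfies the Mourre estimate, and has purely singular continuous spectrum. We also show that one bounded commutator already gives H\"older continuous spectral measures. Applications to lattice and $N$-body Schr\"odinger operators are included.
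\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The conjugate operator method draws spectral information on an operator $H$ from the local positivity of its commutator with an auxiliary selfadjoint operator $A$. Since the work of Mourre \cite{mo}, it has been a standard way to prove Limiting Absorption Principles (LAP) and to exclude singular continuous spectrum, from $N$-body Hamiltonians \cite{pss} to lattice models \cite{bs}. Besides positivity, the method requires some smoothness of the orbit $t\mapsto \e^{itA}H\e^{-itA}$. In applications, this requirement decides which perturbations can be treated.

The first versions of the theory used two commutators \cite{mo,pss}. Amrein, Boutet de Monvel and Georgescu \cite{abg} lowered the hypothesis to the Besov class $\mathcal C^{1,1}(A)$, which amounts to a Dini condition on the first commutator. Sahbani \cite{sa} localized it in energy. Non-selfadjoint versions are due to Boussaid and Gol\'enia \cite{bg} and to Royer \cite{ro}. Bourget, Sambou and Taarabt \cite{bst} studied non-selfadjoint compact perturbations of the discrete Laplacian according to their regularity with respect to $A$, and brought the dissipative theory down to $\mathcal C^{1,1}(A)$.

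All these works establish a LAP that is uniform in the energy. For that conclusion the class $\mathcal C^{1,1}(A)$ is optimal \cite[Appendix 7.B]{abg}. This does not tell us how much regularity is needed for absolute continuity. Below $\mathcal C^{1,1}(A)$, the Virial Theorem excludes eigenvalues, and Gol\'enia and Mandich \cite{gm} showed that the spectral measures are Rajchman when $H\in C^1_u(A)$. The Putnam--Kato theorem \cite{ka} needs no extra regularity, but it concerns bounded $A$ and globally positive commutators. To our knowledge, it has remained open whether a strict Mourre estimate for an operator of class $C^1(A)$ or $C^1_u(A)$ implies absolute continuity, or even the presence of some absolutely continuous spectrum.

This paper settles the question. Let $\omega$ be a modulus of continuity for $t\mapsto\e^{itA}[A,H]\e^{-itA}$. Then the Mourre estimate forces absolute continuity if and only if
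\[
\int_0^1\omega(t)^2\,\frac{dt}{t}<\infty .
\]
The two implications are the two main parts of the paper.

In the positive direction, we work with dissipative operators under the positivity assumption of \cite{bst}. We prove a LAP in $L^p$, $p<\infty$, in the class $C^1(A)\cap\mathcal C^{1,2}(A)$ (Theorem \ref{t:main}). Absolute continuity follows for selfadjoint operators, bounded or not, with no need for a spectral gap (Corollary \ref{c:sa}). The proof starts from Mourre's differential inequality, in the regularized form of \cite{abg}. We do not integrate it directly. We combine it with Harnack's and Cauchy's inequalities to bound the hyperbolic derivative of $\bra\varphi,(H-z)^{-1}\varphi\ket$ by an average of $\omega$ (Proposition \ref{p:hyp}). A Laplacian identity then squares this bound. The last step is in the spirit of Carleson's theorem on almost symmetric measures \cite{ca}; see \cite{aan,fjk} for the same threshold in function theory and for elliptic measures.

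In the negative direction, for each $\omega$ with a divergent integral we build a compact perturbation of the discrete Laplacian with purely singular continuous spectrum (Theorem \ref{t:sing}). The mechanism is the accumulation of weak reflections, as for the sparse potentials of Pearson \cite{pe} and Kiselev, Last and Simon \cite{kls}. Such potentials have unbounded commutators with $A$. We spread each reflector over a whole dyadic block of the spectrum of $A$. This makes its commutator small, while it still reflects at all energies.

We add two complements. With a single bounded commutator, the spectral measures are H\"older continuous (Theorem \ref{t:one}). For lattice and $N$-body Schr\"odinger operators, the Dini conditions on the potentials in \cite{abg,bs,bst} can be replaced by square Dini conditions (Theorems \ref{t:lattice} and \ref{t:nbody}).

Section \ref{results} contains the definitions and the statements. The deformed resolvents are studied in Section \ref{deform}, which ends with the proofs of Theorem \ref{t:main} and Corollary \ref{c:sa}. The counterexample occupies Section \ref{singular}, and Theorem \ref{t:one} is proved in Section \ref{one}. These two sections can be read independently of Section \ref{deform}. In Section \ref{regclass} we check the regularity conditions in the applications.

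\medskip
\noindent{\bf Notations:} $\HH$ is a separable Hilbert space, with scalar product antilinear in the first variable. $\mathcal B(\HH)$ is the algebra of bounded operators, and $\mathbf S_q$ are the Schatten classes. For $S\in\mathcal B(\HH)$ we set $\re S=(S+S^*)/2$ and $\im S=(S-S^*)/2i$. We call $S$ dissipative if $\im S\le0$. The spectral measure of a selfadjoint operator $K$ is $E_K$, and $E_K^\perp=1-E_K$. We write $\bra x\ket=(1+|x|^2)^{1/2}$ and $\|\varphi\|_s=\|\bra A\ket^s\varphi\|$. The letters $I,I_0,I_1,\dots$ denote bounded open intervals, and $I_0\Subset I$ means $\overline{I_0}\subset I$. Primes on operators are reserved for commutators with $A$. Constants $C$ may change from line to line.

\section{Setting and main results}\label{results}

\subsection{The setting}

\paragraph{Regularity.} Let $A$ be selfadjoint on $\HH$. For $S\in\mathcal B(\HH)$ and $t\in\R$, put
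\[
S(t):=\e^{itA}S\e^{-itA},\qquad \delta^2_tS:=S(t)+S(-t)-2S .
\]

\begin{de}
The operator $S$ is of class $C^1(A)$ if $t\mapsto S(t)$ is strongly continuously differentiable. Its derivative at $0$ is then $S':=i[A,S]$. If moreover $t\mapsto S'(t)$ is norm continuous, $S$ is of class $C^1_u(A)$. For $t>0$, let
\[
\omega_S(t):=\frac1t\sup_{|\tau|\le t}\|\delta^2_\tau S\| .
\]
For $1\le q<\infty$, $S$ is of class $\mathcal C^{1,q}(A)$ if $\int_0^1\omega_S(t)^q\,dt/t<\infty$.
\end{de}

These are the classes of \cite[Chapter 5]{abg}. Recall that $S\in C^1(A)$ if and only if $\|S(t)-S\|=O(|t|)$. In that case $\delta_t^2S=\int_0^t(S'(\tau)-S'(-\tau))\,d\tau$, so that
\begin{equation}\label{e:first}
\omega_S(t)\le2\sup_{|\tau|\le t}\|S'(\tau)-S'\|\le4\|S'\| .
\end{equation}
Hence $\omega_S(t)\to0$ as $t\to0$ if $S\in C^1_u(A)$. The same is true if $S\in\mathcal C^{1,q}(A)$, because $t\omega_S(t)$ is nondecreasing. One has $\mathcal C^{1,1}(A)\subset C^1_u(A)\cap\mathcal C^{1,2}(A)$.

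An unbounded selfadjoint operator $H$ belongs to one of these classes if $R=(H+i)^{-1}$ does. Its commutator $H'$ is then the form on $\mathcal D(H)$ given by $R'=-RH'R$.

\begin{de}
A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(0+)=0$ and $\omega(t)/t$ is nonincreasing. It is \emph{square Dini} if $\int_0^1\omega(t)^2\,dt/t<\infty$.
\end{de}

For $0<\theta\le1$, the modulus $(1-\log t)^{-\theta}$ is square Dini exactly when $\theta>1/2$. It never satisfies the Dini condition $\int_0^1\omega(t)\,dt/t<\infty$.

\paragraph{Positivity.} A selfadjoint operator $H$ of class $C^1(A)$ satisfies a \emph{strict Mourre estimate} on $I$ if, for some $a>0$,
\begin{equation}\label{e:mourre}
E_H(I)H'E_H(I)\ge aE_H(I).
\end{equation}
For a bounded dissipative operator $H\in C^1(A)$, we use condition (M$_+$) of \cite{bst}, in the following form.

\medskip
\noindent{\bf Assumption (M).} There exist $a>0$ and $b,\beta\ge0$ such that
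\[
(\re H)'-\beta\im H\ge a-bE^\perp_{\re H}(I).
\]

If $B$ is bounded and selfadjoint and $E$ is an orthogonal projection, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
EBE\ge aE\quad\Longrightarrow\quad B\ge \tfrac a2-b(1-E)\ \text{ for some }b\ge0 .
\end{equation}
So (M) holds whenever $\re H$ satisfies a strict Mourre estimate on $I$.

We use two standard facts about selfadjoint operators of class $C^1(A)$ \cite[Section 7.2]{abg}.
\begin{itemize}
\item[(F1)] Every eigenvector $u$ of $H$ satisfies $\bra u,H'u\ket=0$ (Virial Theorem).
\item[(F2)] Suppose that \eqref{e:mourre} holds up to a compact operator. Then $I$ contains finitely many eigenvalues of $H$, and a strict Mourre estimate holds near every other point of $I$.
\end{itemize}

\paragraph{The discrete Laplacian.} On $\ell^2(\Z^d)$, let $H_0$ and $A_0$ be the selfadjoint operators given in the Fourier variable $\xi\in(\R/2\pi\Z)^d$ by
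\[
\widehat H_0=\sum_{j=1}^d(2-2\cos\xi_j),\qquad
\widehat A_0=-i\sum_{j=1}^d(\sin\xi_j\,\partial_{\xi_j}+\partial_{\xi_j}\sin\xi_j).
\]
For $d=1$ this is the pair studied in \cite{bst}. The orbit of $H_0$ under $A_0$ is smooth in norm, and $\widehat H_0'=4\sum_j\sin^2\xi_j$. This function vanishes only where $\widehat H_0\in4\Z$. We write $H_V=H_0+V$.

\subsection{Absolute continuity}

Our main result is the following.

\begin{theo}\label{t:main}
Let $H\in\mathcal B(\HH)$ be dissipative and of class $C^1(A)$, with $\omega_H(t)\to0$ as $t\to0$. Assume {\rm(M)} on $I$. Let $I_0\Subset I$, $s>1/2$ and $1\le p<\infty$. There is a constant $C$ such that, for $0<y\le1$ and $\varphi,\psi\in\mathcal D(\bra A\ket^s)$,
\begin{align}
\Big(\int_{I_0}\big|\bra\varphi,(H-\lambda-iy)^{-1}\psi\ket\big|^pd\lambda\Big)^{1/p}
&\le C\exp\Big(C\int_y^1\omega_H(t)^2\frac{dt}t\Big)\|\varphi\|_s\|\psi\|_s,\label{e:lp}\\
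\sup_{\lambda\in I_0}\big\|\bra A\ket^{-s}(H-\lambda-iy)^{-1}\bra A\ket^{-s}\big\|
&\le C\exp\Big(C\int_y^1\omega_H(t)\frac{dt}t\Big).\label{e:sup}
\end{align}
In particular, if $H\in C^1(A)\cap\mathcal C^{1,2}(A)$, then $\bra\varphi,(H-\lambda-iy)^{-1}\psi\ket$ converges in $L^p(I_0,d\lambda)$ as $y\downarrow0$, for every $p<\infty$.
\end{theo}

\begin{rem}
For $H\in\mathcal C^{1,1}(A)$, the bound \eqref{e:sup} is the LAP of \cite{abg,bst}. The new estimate is \eqref{e:lp}. It does not extend to $p=\infty$; see Remark \ref{r:lap}.
\end{rem}

\begin{cor}\label{c:sa}
Let $H$ be a selfadjoint operator of class $C^1(A)$, not necessarily bounded, satisfying a strict Mourre estimate on $I$. Let $I_0\Subset I$ and $\varphi\in\mathcal D(\bra A\ket^s)$ with $s>1/2$. Denote by $\mu_\varphi$ the spectral measure of $\varphi$.
\begin{itemize}
\item[(a)] If $H$ is of class $\mathcal C^{1,2}(A)$, its spectrum in $I$ is purely absolutely continuous. The density of $\mu_\varphi$ belongs to $L^p(I_0)$ for every $p<\infty$.
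\item[(b)] If $H$ is of class $C^1_u(A)$, then for every $\alpha<1$ one has $\mu_\varphi([\lambda-y,\lambda+y])\le C_\alpha y^\alpha$ for $\lambda\in I_0$ and $y>0$.
\end{itemize}
\end{cor}

\subsection{Singular spectrum}

The exponent $2$ cannot be improved, even for compact perturbations of the discrete Laplacian.

\begin{theo}\label{t:sing}
Let $d=1$, and let $\omega$ be a modulus which is not square Dini. There is a selfadjoint operator $V\in\bigcap_{q>1}\mathbf S_q$ of class $C^1_u(A_0)$ such that:
\begin{itemize}
\item[(a)] $\|V'(t)-V'\|\le C\omega(|t|)$ for $0<|t|\le1$;
\item[(b)] $H_V$ satisfies a strict Mourre estimate near every point of $(0,4)$;
\item[(c)] $\sigma(H_V)=[0,4]$, and $H_V$ has purely singular continuous spectrum.
\end{itemize}
\end{theo}

With $\omega(t)=(1-\log t)^{-1/2}$, the perturbation belongs to $\mathcal C^{1,q}(A_0)$ for every $q>2$. Corollary \ref{c:sa}, Theorem \ref{t:sing} and \eqref{e:first} give the characterization announced in the introduction.

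\begin{cor}\label{c:iff}
For a modulus $\omega$, the following statements are equivalent.
\begin{itemize}
\item[(a)] $\omega$ is square Dini.
\item[(b)] Whenever a bounded selfadjoint operator $H\in C^1(A)$ satisfies $\|H'(t)-H'\|=O(\omega(|t|))$ and a strict Mourre estimate on an interval $I$, its spectrum in $I$ is purely absolutely continuous.
\end{itemize}
\end{cor}

\subsection{One commutator}

The Mourre estimate only needs $H\in C^1(A)$ to make sense. Even then it gives more than the absence of eigenvalues.

\begin{theo}\label{t:one}
Let $H\in C^1(A)$ be bounded and selfadjoint, and satisfy a strict Mourre estimate on $I$. For each $I_0\Subset I$ there exist $\alpha\in(0,1)$ and $C$ such that
\[
\big\|\bra A\ket^{-1}(H-\lambda-iy)^{-1}\bra A\ket^{-1}\big\|\le Cy^{\alpha-1},\qquad\lambda\in I_0,\ 0<y\le1 .
\]
Consequently, $E_H(B)=0$ for every Borel set $B\subset I_0$ of Hausdorff dimension less than $\alpha$.
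\end{theo}

Given a strict Mourre estimate for a bounded selfadjoint operator, the picture is now as follows.
\begin{center}
\begin{tabular}{l|l}
Regularity&Spectral measures of vectors in $\mathcal D(A)$\\ \hline
$C^1(A)$&H\"older continuous of some positive order\\
$C^1_u(A)$&H\"older continuous of every order $\alpha<1$, possibly singular\\
$C^1(A)\cap\mathcal C^{1,2}(A)$&absolutely continuous, with density in every $L^p_{\rm loc}$, $p<\infty$\\
$\mathcal C^{1,1}(A)$&absolutely continuous, with locally bounded density \cite{abg}
\end{tabular}
\end{center}

\subsection{Schr\"odinger operators}

In the next two statements, $\omega$ is a square Dini modulus.

\begin{theo}\label{t:lattice}
Let $d\ge1$, and let $V=V_1+V_2+V_3$ be dissipative on $\ell^2(\Z^d)$. Assume that $V_1$ and $V_2$ are multiplication operators, that $V_1(n)\to0$ at infinity, and that
\[
\bra n\ket\,|V_1(n+e_j)-V_1(n)|+\bra n\ket\,|V_2(n)|\le\omega(1/\bra n\ket),\qquad n\in\Z^d,\ 1\le j\le d .
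\]
Assume that $V_3$ is compact and of class $C^1(A_0)$, with $V_3'\in\mathbf S_2$.

Then the eigenvalues of $\re H_V$ can accumulate only at points of $4\Z$. Suppose that $\overline{I_0}\subset(0,4d)\setminus4\Z$ contains none of these eigenvalues. For $s>1/2$, $1\le p<\infty$ and $\varphi,\psi\in\mathcal D(\bra A_0\ket^s)$, one has
\[
\sup_{y>0}\int_{I_0}\big|\bra\varphi,(H_V-\lambda-iy)^{-1}\psi\ket\big|^pd\lambda<\infty .
\]
If $V$ is selfadjoint, $H_V$ has no singular continuous spectrum.
\end{theo}

\begin{theo}\label{t:nbody}
Let $H=-\Delta+\sum_{i<j}v_{ij}(x_i-x_j)$ be the Hamiltonian of $N$ particles in $\R^\nu$, with the center of mass removed. Assume that each pair potential is a sum $v^L+v^S$ of real functions, where $v^L$ is $C^1$ and tends to $0$ at infinity, and
\[
|x\cdot\nabla v^L(x)|+\bra x\ket\,|v^S(x)|\le\omega(1/\bra x\ket),\qquad x\in\R^\nu .
\]
Then $H$ has no singular continuous spectrum.
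\end{theo}

\begin{rem}
\begin{itemize}
\item[(a)] Both theorems allow the bound $C\log^{-\theta}(2+|x|)$ for any $\theta>1/2$. The criteria based on $\mathcal C^{1,1}(A)$ require $\theta>1$.
\item[(b)] The term $V_3$ needs only one commutator. An example is $|\psi\ket\bra\varphi|$ with $\varphi,\psi\in\mathcal D(A_0)$.
\item[(c)] The perturbation in Theorem \ref{t:sing} is not a multiplication operator. We do not claim that Theorems \ref{t:lattice} and \ref{t:nbody} are optimal among potentials. In dimension one, real potentials of order $o(1/|n|)$ already give purely absolutely continuous spectrum in $(0,4)$ \cite{re}. Embedded eigenvalues on the lattice are a separate question; see \cite{man,gl}.
\end{itemize}
\end{rem}

\section{Deformed resolvents}\label{deform}

Until the end of Subsection \ref{ss:pfmain}, $H$ satisfies the hypotheses of Theorem \ref{t:main}. We write $H=K-i\Gamma$, with $K=\re H$ and $\Gamma\ge0$. We fix intervals $I_0\Subset I_1\Subset I_2\Subset I$. For $\lambda\in I_2$ we have $E_K^\perp(I)\le C(K-\lambda)^2$. So (M) gives a constant $b_1$ such that
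\begin{equation}\label{e:M}
K'+\beta\Gamma\ge a-b_1(K-\lambda)^2,\qquad\lambda\in I_2 .
\end{equation}

\subsection{An almost analytic deformation}

Fix an even function $\rho\in C_c^\infty((-1,1))$ with $\rho\ge0$ and $\int\rho=1$. For $0<\eps\le1$, set $S_\eps:=\int\rho(t)S(\eps t)\,dt$, the integral being strong. Define
\[
T_\eps:=H_\eps-i\eps H'_\eps,\qquad T_0:=H,\qquad Q_\eps:=\partial_\eps T_\eps+iT_\eps' .
\]
Thus $T_\eps$ plays the role of $H(-i\eps)$, and $Q_\eps$ measures the failure of the Cauchy--Riemann equation.

\begin{lem}\label{l:Q}
For $0<\eps\le1$, the operator $T_\eps$ is of class $C^1(A)$ and is continuously differentiable in $\eps$ in norm. Moreover, $\|T_\eps-H\|\le C\eps$ and $\|Q_\eps\|\le C\omega_H(\eps)$.
\end{lem}

\begin{proof}
The bound on $T_\eps-H$ follows from $\|H(t)-H\|\le|t|\,\|H'\|$. An integration by parts gives $T_\eps=\int\kappa(t)H(\eps t)\,dt$, with $\kappa=\rho+i\partial_t\rho$. This proves the differentiability statements, and shows that
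\[
Q_\eps=-\frac1\eps\int q(t)H(\eps t)\,dt,\qquad q:=\partial_t\big((t+i)\kappa\big).
\]
We have $\int q=0$ and $\int tq=-\int(t+i)\kappa=0$. So we may replace $H(t)$ by $D(t)=H(t)-\ell(t)$, where $\ell$ is the affine function that agrees with $H(t)$ at $t=\pm\eps$.

Let $M=\sup_{|t|\le\eps}\|D(t)\|$. For $|t|\le\eps$ and $h=\eps-|t|$, we have
\[
2D(t)=D(t+h)+D(t-h)-(\delta_h^2H)(t).
\]
One of the points $t\pm h$ is an endpoint, where $D$ vanishes. Hence $2M\le M+\eps\omega_H(\eps)$, and the bound on $Q_\eps$ follows.
\end{proof}

\subsection{The quadratic estimate}

Given $y_0>0$ and $\eps\ge0$, let
\[
\Omega_\eps:=\{\lambda+iy:\ \lambda\in I_2,\ -a\eps/2<y<3y_0\},\qquad\tau:=y+a\eps/2 .
\]

\begin{lem}\label{l:quad}
There exist $y_0,\eps_0\in(0,1]$ with
\begin{equation}\label{e:small}
a\eps_0\le2y_0\le\operatorname{dist}(I_1,\R\setminus I_2)
\end{equation}
and with the following property. For $0\le\eps\le\eps_0$ and $z\in\Omega_\eps$, the inverse $G_\eps(z):=(T_\eps-z)^{-1}$ exists and has norm at most $C/\tau$. For all $f\in\HH$,
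\begin{equation}\label{e:quad}
\tau\max\big(\|G_\eps(z)f\|^2,\|G_\eps(z)^*f\|^2\big)\le\im\bra f,G_\eps(z)f\ket+\tfrac12\|f\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The case $\eps=0$ follows from dissipativity. For $\eps>0$, conjugate \eqref{e:M} by $\e^{i\eps tA}$ and average against $\rho$. Since $\|K(\eps t)-K\|\le C\eps$, this gives
\[
K_\eps'+\beta\Gamma_\eps\ge a-C\eps-b_1(K-\lambda)^2 .
\]
We also have $-\im T_\eps=\Gamma_\eps+\eps K'_\eps$. Hence, for $v\in\HH$ and $f=(T_\eps-z)v$,
\[
-\im\bra v,f\ket\ge(y+a\eps-C\eps^2)\|v\|^2+(1-\beta\eps)\bra v,\Gamma_\eps v\ket-\eps b_1\|(K-\lambda)v\|^2 .
\]
Now $T_\eps-z=K-\lambda-i\Gamma_\eps-iy+O(\eps)$ and $0\le\Gamma_\eps\le\|\Gamma\|$. Therefore
\[
\|(K-\lambda)v\|^2\le C\big(\|f\|^2+\bra v,\Gamma_\eps v\ket+(y^2+\eps^2)\|v\|^2\big).
\]
Choose $y_0$ and then $\eps_0$ small enough, subject to \eqref{e:small}. We obtain
\[
\tau\|v\|^2\le-\im\bra v,f\ket+\tfrac12\|f\|^2 .
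\]
For $f=(T_\eps-z)^*v$, the same argument gives $\tau\|v\|^2\le\im\bra v,f\ket+\frac12\|f\|^2$. In both cases $\|v\|\le C\|f\|/\tau$. So $T_\eps-z$ is invertible, and \eqref{e:quad} follows.
\end{proof}

\subsection{The hyperbolic derivative}

It is enough to prove Theorem \ref{t:main} for $1/2<s<1$. Fix such an $s$ and a vector $\varphi$ with $\|\varphi\|_s\le1$. No constant below depends on $\varphi$. Set
\begin{gather*}
F(z):=\bra\varphi,(H-z)^{-1}\varphi\ket,\\
\eta(y):=y^{s-1/2}+\int_0^1\omega_H(\eps)\,k(\eps/y)\,\frac{d\eps}\eps,\qquad k(x):=\frac x{(1+x)^{3/2}} .
\end{gather*}
The function $F$ has nonnegative imaginary part in the upper half-plane. The Schwarz--Pick lemma gives $y|\partial_zF|\le\im F$. The key step of the proof improves this inequality by a factor that tends to zero.

\begin{prop}\label{p:hyp}
For $z=\lambda+iy$ with $\lambda\in I_1$ and $0<y\le y_0$,
\begin{equation}\label{e:hyp}
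y\,|\partial_zF(z)|\le C\eta(y)\big(1+\im F(z)\big).
\end{equation}
\end{prop}

\begin{proof}
For $0\le\eps\le\eps_0$ and $z\in\Omega_\eps$, put
\[
\varphi_\eps:=(1+\eps|A|)^{-1}\varphi,\qquad F_\eps(z):=\bra\varphi_\eps,G_\eps(z)\varphi_\eps\ket,\qquad u_\eps:=1+\im F_\eps .
\]
Then $F_\eps\to F_0=F$ as $\eps\to0$, locally uniformly in $\Omega_0$. The function $u_\eps$ is harmonic in $\Omega_\eps$. By \eqref{e:quad},
\begin{equation}\label{e:u}
u_\eps\ge\tfrac12,\qquad\|G_\eps\varphi_\eps\|^2\le u_\eps/\tau,\qquad\|G_\eps^*\varphi_\eps\|^2\le u_\eps/\tau .
\end{equation}

\emph{Step 1: the differential inequality.} For $\eps>0$ we have $G_\eps'=-G_\eps T_\eps'G_\eps$. Hence
\[
\partial_\eps G_\eps=[A,G_\eps]-G_\eps Q_\eps G_\eps .
\]
The spectral theorem shows that $\|A\varphi_\eps\|$ and $\|\partial_\eps\varphi_\eps\|$ are at most $\eps^{s-1}$. Therefore
\[
|\partial_\eps F_\eps|\le2\eps^{s-1}\big(\|G_\eps\varphi_\eps\|+\|G_\eps^*\varphi_\eps\|\big)+\|Q_\eps\|\,\|G_\eps\varphi_\eps\|\,\|G_\eps^*\varphi_\eps\| .
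\]
By Lemma \ref{l:Q} and \eqref{e:u}, we get on all of $\Omega_\eps$
\begin{equation}\label{e:di}
|\partial_\eps F_\eps|\le C\Big(\frac{\omega_H(\eps)}\tau+\frac{\eps^{s-1}}{\tau^{1/2}}\Big)u_\eps .
\end{equation}

From now on, $z$ is as in the statement. Then $\tau$ is comparable to $y+\eps$. Write
\[
m(\eps):=\frac{\omega_H(\eps)}{y+\eps}+\frac{\eps^{s-1}}{(y+\eps)^{1/2}} .
\]

\emph{Step 2: comparison of $u_\eps$ with $u_0$.} By \eqref{e:di}, $|\partial_\eps\log u_\eps(z)|\le C_1m(\eps)$. The constant $C_1$ remains valid if $\eps_0$ is decreased. So we may assume that $C_1\omega_H\le1/2$ on $(0,\eps_0]$. Since $\eps^{s-3/2}$ is integrable at $0$, an integration from $0$ to $\eps$ gives
\begin{equation}\label{e:comp}
u_\eps(z)\le C\Big(\frac{y+\eps}y\Big)^{1/2}u_0(z).
\end{equation}

\emph{Step 3: differentiation in $z$.} By \eqref{e:small}, the open disk with center $z$ and radius $\tau$ lies in $\Omega_\eps$. On the concentric disk of radius $\tau/2$, Harnack's inequality gives $u_\eps\le3u_\eps(z)$. So \eqref{e:di} yields $|\partial_\eps F_\eps|\le Cm(\eps)u_\eps(z)$ on the smaller disk. The function $\partial_\eps F_\eps$ is holomorphic there. Cauchy's inequality and \eqref{e:comp} give
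\[
y\,|\partial_z\partial_\eps F_\eps(z)|\le C\frac y{y+\eps}\,m(\eps)\,u_\eps(z)
\le C\Big(\frac{y^{1/2}\omega_H(\eps)}{(y+\eps)^{3/2}}+\frac{y^{1/2}\eps^{s-1}}{y+\eps}\Big)u_0(z).
\]
The integral of the right-hand side over $0<\eps<\eps_0$ is at most $C\eta(y)u_0(z)$. Finally, $|\partial_zF_{\eps_0}(z)|\le\|G_{\eps_0}(z)\|^2\le C$. Since $y\le\eta(y)$ and $u_0\ge1$, this proves \eqref{e:hyp}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:pfmain}

The function $\omega_H$ is bounded and tends to $0$ at the origin, and $\int_0^\infty k(x)\,dx/x=2$. By dominated convergence, $\eta(y)\to0$ as $y\to0$. Moreover,
\begin{equation}\label{e:young}
\int_y^1\eta(t)^q\frac{dt}t\le C\Big(1+\int_y^1\omega_H(t)^q\frac{dt}t\Big),\qquad q=1,2 .
\end{equation}
To see this, split the integral defining $\eta(t)$ at $\eps=y$. The part $\eps<y$ is at most $Cy/t$, because $k(x)\le x$. To the part $\eps\ge y$, apply Young's inequality on the multiplicative group $(0,\infty)$.

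For $y\ge y_0$, both estimates of the theorem follow from $\|(H-z)^{-1}\|\le1/y$. For $y\le y_0$, consider $w:=|F+i|$, which satisfies $w\ge1+\im F$. By \eqref{e:hyp}, $|\partial_y\log w|\le C\eta(y)/y$. Hence
\begin{equation}\label{e:w}
w(\lambda+iy)\le C\exp\Big(C\int_y^{y_0}\eta(t)\frac{dt}t\Big),\qquad\lambda\in I_1 .
\end{equation}
Together with \eqref{e:young} and polarization, this proves \eqref{e:sup}. Since $\eta(t)\to0$, it also shows that $w^p\le C_p/y$ for $\lambda\in I_1$.

The function $F+i$ is holomorphic and does not vanish. Therefore
\[
(\partial_\lambda^2+\partial_y^2)w^p=p^2w^{p-2}|\partial_zF|^2\le Cp^2\,\frac{\eta(y)^2}{y^2}\,w^p .
\]
Take $\chi\in C_c^\infty(I_1)$ with $\chi\ge0$ and $\chi=1$ on $I_0$, and let
\[
\Phi(y):=\int\chi(\lambda)\,w(\lambda+iy)^p\,d\lambda .
\]
Two integrations by parts in $\lambda$ give
\[
\partial_y^2\Phi\le Cp^2\,\frac{\eta(y)^2}{y^2}\,\Phi+\int|\partial_\lambda^2\chi|\,w^p\,d\lambda
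\le Cp^2\,\frac{\eta(y)^2}{y^2}\,\Phi+\frac{C_p}y .
\]
Both $\Phi$ and $\partial_y\Phi$ are bounded at $y_0$. Taylor's formula at that point yields
\[
\Phi(y)\le C_p+\int_y^{y_0}(t-y)\,\partial_t^2\Phi(t)\,dt\le C_p+Cp^2\int_y^{y_0}\eta(t)^2\Phi(t)\frac{dt}t .
\]
By Gronwall's lemma,
\[
\Phi(y)\le C_p\exp\Big(Cp^2\int_y^{y_0}\eta(t)^2\frac{dt}t\Big).
\]
Now \eqref{e:young} and polarization give \eqref{e:lp}.

Finally, let $H\in\mathcal C^{1,2}(A)$. The functions $F(\cdot+iy)$ converge almost everywhere as $y\downarrow0$, by Fatou's theorem. They are bounded in $L^{2p}(I_0)$, so they converge in $L^p(I_0)$. Polarization completes the proof. \qed

\subsection{Proof of Corollary \ref{c:sa}}

We replace $H$ by a bounded dissipative operator that absorbs the energies outside $I$. Let $I_0\Subset I_1\Subset I$. Choose $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and $\chi=1$ on $I_1$. Choose a real function $f\in C_c^\infty(\R)$ with $f(x)=x$ near $\overline I$. Set
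\[
T:=f(H)-i\big(1-\chi(H)\big).
\]
By Lemma \ref{l:calc} below, $T\in C^1(A)$ and $\omega_T(t)\le C(\omega_R(t)+t)$, where $R=(H+i)^{-1}$. The same lemma gives $E_H(I)f(H)'E_H(I)\ge aE_H(I)$. By \eqref{e:cs},
\[
f(H)'\ge\tfrac a2-bE_H^\perp(I)\ge\tfrac a2-b\big(1-\chi(H)\big).
\]
So $T$ satisfies (M) on $I$, with $\beta=b$.

Let $\re z\in I_0$ and $\im z>0$. The functions $(x-z)^{-1}$ and $(f(x)-i(1-\chi(x))-z)^{-1}$ agree for $x\in I_1$. Both are bounded uniformly in $z$ for $x\notin I_1$. Hence
\[
\|(H-z)^{-1}-(T-z)^{-1}\|\le C .
\]
It follows that \eqref{e:lp} and \eqref{e:sup} hold for $H$, with $\omega_R$ in place of $\omega_H$.

In case (a), the functions $\pi^{-1}\im\bra\varphi,(H-\cdot-iy)^{-1}\varphi\ket$ are bounded in $L^p(I_0)$ for each $p<\infty$. They converge vaguely to $\mu_\varphi$, which therefore has a density in $L^p(I_0)$. The vectors $\varphi$ in question are dense, and $I_0$ is arbitrary. This proves (a).

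In case (b), $\omega_R(t)\to0$, so the right-hand side of \eqref{e:sup} is $O(y^{\alpha-1})$ for every $\alpha<1$. It remains to use the inequality
\begin{equation}\label{e:poisson}
\mu_\varphi([\lambda-y,\lambda+y])\le2y\im\bra\varphi,(H-\lambda-iy)^{-1}\varphi\ket .
\end{equation}
This proves (b). \qed

\section{Singular spectrum under a Mourre estimate}\label{singular}

We first perturb a first order operator on the line, for which everything can be computed. We then transfer the result to the discrete Laplacian.

\subsection{The model}

On $L^2(\R)$, let $P=-i\partial_x$, let $X$ be multiplication by $x$, and take $A=-X$. Then $P(t)=P+t$. For $k\ge0$, let
\[
J_k^+=(2^k,2^{k+1}),\qquad J_k^-=(-2^{k+1},-2^k),\qquad(U_ku)(x):=\mathbf 1_{J_k^+}(x)\,u(x-3\cdot2^k).
\]
The operator $U_k$ maps $L^2(J_k^-)$ unitarily onto $L^2(J_k^+)$, and $U_k(t)=\e^{-3i2^kt}U_k$.

Let $\omega$ be a modulus, and put $a_k:=\omega(2^{-k})/(6\omega(1))\le1/6$. Note that $\sum a_k^2=\infty$ if and only if $\omega$ is not square Dini. For a sequence $\zeta=(\zeta_k)_{k\ge0}$ in the unit circle, define
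\[
W:=\sum_{k\ge0}a_k2^{-k}\big(\zeta_kU_k+\bar\zeta_kU_k^*\big),\qquad L:=P+W .
\]
The terms of $W$ act in the mutually orthogonal subspaces $L^2(J_k^+\cup J_k^-)$. So $W$ is bounded, and $L$ is selfadjoint on $H^1(\R)$. For the same reason, $W\in C^1(A)$ with $\|W'\|\le3\sup_k a_k\le1/2$, and
\begin{equation}\label{e:Wreg}
\|W'(t)-W'\|\le9\sup_ka_k\min(1,2^k|t|)\le C\omega(|t|),\qquad0<|t|\le1 .
\end{equation}
The last inequality uses the monotonicity of $\omega(t)$ and of $\omega(t)/t$. Thus $L$ is of class $C^1(A)$, and $L'=1+W'\ge1/2$. By (F1), $L$ has no eigenvalues.

Waves move to the right under $P$. The $k$-th term of $W$ sends a fraction of an outgoing wave in $J_k^+$ back to $J_k^-$, from where it crosses the origin again.

\subsection{A Schur recursion}

Given $u\in H^1(\R)$, we describe its restriction to $J_k^+\cup J_k^-$ by the column vector
\begin{equation}\label{e:fold}
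\mathbf u(r):=\big(u(2^k+r),\,u(-2^{k+1}+r)\big)^{\mathsf T},\qquad0\le r\le2^k .
\end{equation}
In these coordinates, $L$ acts as
\[
-i\partial_r+a_k2^{-k}\sigma_k,\qquad\sigma_k:=\begin{pmatrix}0&\zeta_k\\\bar\zeta_k&0\end{pmatrix}.
\]
Set $c_k:=\cos a_k$, $\gamma_k:=-i\bar\zeta_k\sin a_k$ and $e_k:=\e^{i2^kz}$. If $(L-z)u=0$ on $J_k^+\cup J_k^-$, then $\mathbf u(2^k)=e_k\e^{-ia_k\sigma_k}\mathbf u(0)$. Explicitly,
\begin{equation}\label{e:transfer}
\begin{pmatrix}u(2^{k+1})\\u(-2^k)\end{pmatrix}
=e_k\begin{pmatrix}c_k&-\bar\gamma_k\\\gamma_k&c_k\end{pmatrix}
\begin{pmatrix}u(2^k)\\u(-2^{k+1})\end{pmatrix}.
\end{equation}

\begin{lem}\label{l:schur}
Let $z=\lambda+iy$ with $y>0$. The $H^1$ solutions of $(L-z)u=0$ on $\{|x|>2^k\}$ form a one-dimensional space. For a nonzero solution, the ratio $r_k(z):=u(-2^k)/u(2^k)$ is well defined and satisfies $|r_k|<1$. It is holomorphic in $z$, jointly continuous in $(z,\zeta)$, and independent of $\zeta_0,\dots,\zeta_{k-1}$. Moreover,
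\begin{equation}\label{e:schur}
r_k=e_k\,\frac{\gamma_k+e_kr_{k+1}}{1+\bar\gamma_ke_kr_{k+1}} .
\end{equation}
\end{lem}

\begin{proof}
The operator $W$ leaves $L^2(\{|x|>2^k\})$ invariant. Taking the imaginary part of $\bra u,(L-z)u\ket$ on this set, we find
\[
|u(2^k)|^2-|u(-2^k)|^2=2y\int_{|x|>2^k}|u|^2\,dx .
\]
So a solution is determined by $u(2^k)$, and $|u(-2^k)|<|u(2^k)|$ unless $u=0$.

For existence, let $\varphi\in L^2(-1,1)$ and $u=(L-z)^{-1}\varphi$. Since $W$ vanishes on $(-1,1)$,
\begin{equation}\label{e:inner}
u(x)=\e^{iz(x+1)}u(-1)+i\int_{-1}^x\e^{iz(x-x')}\varphi(x')\,dx',\qquad|x|\le1 .
\end{equation}
Denote by $h(z)$ the last term at $x=1$. Given $z$, choose $\varphi$ with $h(z)\ne0$. Then $u(1)$ and $u(-1)$ are not both zero, so $u$ does not vanish identically on $\{|x|>1\}$. If $u$ vanished on $\{|x|>2^{k+1}\}$, then \eqref{e:transfer} would give $u(2^k)=0$, and $u$ would vanish on $\{|x|>2^k\}$. By induction, $u$ is a nonzero solution on each of these sets.

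The operator $W$ depends norm continuously on $\zeta$, in the product topology. This gives the continuity of $r_k$, and holomorphy is clear. The equation on $\{|x|>2^k\}$ involves only the $\zeta_j$ with $j\ge k$. Finally, substitute $u(-2^{k+1})=r_{k+1}u(2^{k+1})$ in \eqref{e:transfer} and use $c_k^2+|\gamma_k|^2=1$. This gives \eqref{e:schur}.
\end{proof}

\subsection{The spectral type of the model}

\begin{prop}\label{p:sing}
Assume that $\sum a_k^2=\infty$. Let the $\zeta_k$ be independent and uniformly distributed on the unit circle. Then almost surely $L$ has purely singular continuous spectrum.
\end{prop}

\begin{proof}
\emph{Step 1: total reflection.} By the theorems of Fatou and Fubini, all the boundary values $r_k=r_k(\lambda+i0)$ exist for almost every $(\lambda,\zeta)$. On the real axis $|e_k|=1$, and \eqref{e:schur} gives
\[
(1-|r_k|^2)^{1/2}=\frac{c_k\,(1-|r_{k+1}|^2)^{1/2}}{|1+\bar\gamma_ke_kr_{k+1}|}.
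\]
Let $(x)_n=x(x+1)\cdots(x+n-1)$. For $|w|<1$, Parseval's identity applied to $(1+w\e^{i\theta})^{-1/2}$ yields
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|1+w\e^{i\theta}|}
=\sum_{n\ge0}\Big(\frac{(1/2)_n}{n!}\Big)^2|w|^{2n}
\le\sum_{n\ge0}\frac{(1/4)_n}{n!}|w|^{2n}=(1-|w|^2)^{-1/4}.
\]
The inequality holds term by term, because $(n+\frac12)^2\le(n+\frac14)(n+1)$.

The variable $r_{k+1}$ does not depend on $\zeta_k$, and $1-|\gamma_kr_{k+1}|^2\ge c_k^2$. Averaging over $\zeta_k$ first, we obtain for almost every $\lambda$
\[
\mathbb E\,(1-|r_k|^2)^{1/2}\le c_k^{1/2}\,\mathbb E\,(1-|r_{k+1}|^2)^{1/2}.
\]
Since $\prod_kc_k=0$, it follows that $\mathbb E\,(1-|r_0|^2)^{1/2}=0$. Hence, almost surely, $|r_0(\lambda+i0)|=1$ for almost every $\lambda$. Fix such a sequence $\zeta$.

\emph{Step 2: vectors supported in $(-1,1)$.} Let $\varphi\in L^2(-1,1)$ and $u=(L-z)^{-1}\varphi$. By \eqref{e:inner} and the relation $u(-1)=r_0u(1)$,
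\begin{equation}\label{e:u1}
u(1)=\frac{h(z)}{1-\e^{2iz}r_0(z)} .
\end{equation}
The numerator is entire. The denominator is a nonzero bounded holomorphic function, so its boundary values are nonzero almost everywhere. Thus, for almost every $\lambda$, $u$ stays bounded on $[-1,1]$ as $y\downarrow0$. Integrating the equation $-i\partial_xu-zu=\varphi$ against $\bar u$ over $(-1,1)$ gives
\[
\im\bra\varphi,u\ket=\tfrac12|u(1)|^2\big(1-|r_0(z)|^2\big)+y\int_{-1}^1|u|^2\,dx .
\]
This tends to $0$ for almost every $\lambda$. So the spectral measure of $\varphi$ is singular. Consequently, every vector in the absolutely continuous subspace $\HH_{\rm ac}$ of $L$ vanishes on $(-1,1)$.

\emph{Step 3: propagation.} Suppose that every vector in $\HH_{\rm ac}$ vanishes on $(-2^k,2^k)$. Let $v\in\HH_{\rm ac}\cap\mathcal D(L)$. Let $\mathbf v(t,r)$ be the vector \eqref{e:fold} associated with $\e^{-itL}v\in\HH_{\rm ac}$. It is continuous in $(t,r)$ and solves
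\[
(\partial_t+\partial_r)\mathbf v=-ia_k2^{-k}\sigma_k\mathbf v .
\]
Hence $\mathbf v(t+r,r)=\e^{-ia_k2^{-k}r\sigma_k}\mathbf v(t,0)$. By hypothesis, the components satisfy $\mathbf v_1(t,0)=0$ and $\mathbf v_2(t,2^k)=0$ for all $t$. Taking $r=2^k$, we get $c_k\mathbf v_2(t,0)=0$. So $\mathbf v=0$, and $v$ vanishes on $(-2^{k+1},2^{k+1})$.

By density and induction, $\HH_{\rm ac}=\{0\}$. Since $L$ has no eigenvalues, the proof is complete.
\end{proof}

\begin{rem}\label{r:lap}
The same model shows that the uniform LAP needs the Dini condition. Assume only that $\sum a_k=\infty$, and take $\zeta_k=-i$, so that $\gamma_k=\sin a_k$. Let $z=iy$. The maps in \eqref{e:schur} preserve $[0,1)$ and do not increase the hyperbolic distance, and $|r_n|\le\e^{-2^ny}\to0$ as $n\to\infty$. Hence $r_k(iy)\in[0,1)$, and \eqref{e:schur} gives
\[
1-r_k\le2^{k+1}y+(1-\gamma_k)(1-r_{k+1}).
\]
Since $\prod_k(1-\gamma_k)=0$, it follows that $r_0(iy)\to1$ as $y\downarrow0$. By \eqref{e:inner} and \eqref{e:u1}, $\bra\varphi,(L-iy)^{-1}\varphi\ket$ is unbounded for $\varphi=\mathbf 1_{(-1,1)}$.
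\end{rem}

\subsection{Proof of Theorem \ref{t:sing}}

On each of the arcs $0<\pm\xi<\pi$, use the coordinate $p=\frac12\log\tan(|\xi|/2)$. Then
\[
2\sin\xi\,\partial_\xi=\partial_p,\qquad2-2\cos\xi=g(p):=2+2\tanh2p .
\]
The associated unitary change of variables turns $\e^{it\widehat A_0}$ into the translation $\psi\mapsto\psi(\cdot+t)$. After a Fourier transform in $p$, the pair $(H_0,A_0)$ is therefore the direct sum of two copies of $(g(P),-X)$.

Take $L$ as in Proposition \ref{p:sing}, and let $V$ correspond to two copies of $g(L)-g(P)$. Then $H_V$ is unitarily equivalent to $g(L)\oplus g(L)$. Since $g$ is a diffeomorphism from $\R$ onto $(0,4)$, the operator $H_V$ has purely singular continuous spectrum, contained in $[0,4]$.

Let $z_n=i\pi(2n+1)/4$, $n\in\Z$. We have $g(p)=2+\sum_n(p-z_n)^{-1}$, and the symmetric partial sums converge boundedly on $\R$. So, for selfadjoint operators $M_1,M_2$ with bounded difference,
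\begin{equation}\label{e:g}
g(M_1)-g(M_2)=-\sum_{n\in\Z}(M_1-z_n)^{-1}(M_1-M_2)(M_2-z_n)^{-1},
\end{equation}
and this series converges in norm.

First take $M_1=L$ and $M_2=P$, and let $q>1$. The operator $\bra X\ket^{1/2}W\bra X\ket^{1/2}$ is bounded. By the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{si},
\[
\|\bra X\ket^{-1/2}(P-z_n)^{-1}\|_{\mathbf S_{2q}}\le C_q|z_n|^{-1+1/(2q)} .
\]
Also, $(L-z_n)^{-1}=(1-(L-z_n)^{-1}W)(P-z_n)^{-1}$. So the $n$-th term of \eqref{e:g} has $\mathbf S_q$ norm $O(|z_n|^{-2+1/q})$, and $V\in\mathbf S_q$. Weyl's theorem gives $\sigma(H_V)=[0,4]$. This proves (c).

Next take $M_1=L(t)=P+t+W(t)$ and $M_2=L$. We find that $g(L)\in C^1(A)$, with
\[
g(L)'=-\sum_{n\in\Z}(L-z_n)^{-1}L'(L-z_n)^{-1}.
\]
By \eqref{e:Wreg}, for $0<|t|\le1$,
\[
\|g(L)'(t)-g(L)'\|\le C\big(\|W'(t)-W'\|+\|L(t)-L\|\big)\le C\omega(|t|).
\]
The orbit of $g(P)$ is smooth in norm, so $V\in C^1_u(A_0)$ and (a) holds.

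Finally, $V'$ is the norm limit of the compact operators $(V(t)-V)/t$, so it is compact. For $\chi\in C_c^\infty(\R)$, the difference $\chi(H_V)-\chi(H_0)$ is compact too. Since $H_0'=H_0(4-H_0)$, the operator $H_V$ satisfies \eqref{e:mourre} up to a compact operator on each $I\Subset(0,4)$. It has no eigenvalues, so (b) follows from (F2). \qed

\section{One commutator}\label{one}

We prove Theorem \ref{t:one} by a hole-filling argument of the kind used in elliptic regularity \cite{wi}. The Mourre estimate forces the local mass of an approximate eigenvector to grow like a power of the radius.

As in \eqref{e:M}, there are constants $a,b_1>0$ such that $H'\ge a-b_1(H-\lambda)^2$ for $\lambda\in I_0$. Let $\|\varphi\|_1\le1$ and $u=(H-\lambda-iy)^{-1}\varphi$. For $r\ge1$, set
\[
J:=(1+iA/r)^{-1},\qquad v:=Ju,\qquad m(r):=\|v\|,\qquad n(r):=\|r^{-1}J^*Av\| .
\]
The spectral theorem gives $r\partial_r(m^2)=2n^2$, $m\le\|u\|$ and $\|Av\|\le r\|u\|$. Since $[H,J]=r^{-1}JH'J$, we have
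\[
(H-\lambda)v=J\varphi+iyv+r^{-1}JH'v .
\]
This identity has two consequences:
\begin{gather*}
\bra v,H'v\ket=-2\im\bra Av,(H-\lambda)v\ket\le2m\big(1+yr\|u\|+\|H'\|\,n\big),\\
\|(H-\lambda)v\|\le1+\big(y+\|H'\|/r\big)m .
\end{gather*}
Choose $r_0\ge1$ so large that $b_1\|(H-\lambda)v\|^2\le2b_1+\frac a2m^2$ for $r\ge r_0$ and $y\le1/r_0$. The theorem is trivial for $y>1/r_0$. For $y\le1/r_0$ and $r\ge r_0$, the Mourre estimate applied to $v$ gives
\[
m^2\le C\big(n^2+1+y^2r^2\|u\|^2\big).
\]
Hence there is $\alpha\in(0,1)$ such that
\[
\partial_r\big(r^{-\alpha}m^2\big)\ge-Cr^{-\alpha-1}\big(1+y^2r^2\|u\|^2\big).
\]
Integrating from $r_0$ to $1/y$, we obtain $m(r_0)^2\le C(1+y^\alpha\|u\|^2)$. On the other hand,
\[
y\|u\|^2=\im\bra\varphi,u\ket\le\|\bra A\ket^{-1}u\|\le m(r_0).
\]
So $m(r_0)^2\le C(1+y^{\alpha-1}m(r_0))$, and therefore $\|\bra A\ket^{-1}u\|\le m(r_0)\le Cy^{\alpha-1}$. This is the resolvent bound.

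By \eqref{e:poisson}, the measure $\mu_\varphi$ is uniformly $\alpha$-H\"older continuous on $I_0$ for each $\varphi\in\mathcal D(A)$. It thus vanishes on subsets of $I_0$ of dimension less than $\alpha$. The last statement follows by density. \qed

\section{Regularity classes}\label{regclass}

\subsection{Functional calculus}

\begin{lem}\label{l:calc}
Let $H$ be selfadjoint, and assume that $R=(H+i)^{-1}\in C^1(A)$. For $f\in C_c^\infty(\R)$, one has $f(H)\in C^1(A)$ and
\[
\omega_{f(H)}(t)\le C(\omega_R(t)+t),\qquad0<t\le1 .
\]
If $f(x)=x$ near $\overline I$, then $E_H(I)f(H)'E_H(I)=E_H(I)H'E_H(I)$.
\end{lem}

\begin{proof}
Let $z$ be nonreal and lie in a fixed bounded set. Put $R_z=(H-z)^{-1}$ and $Y_z=1+(z+i)R_z$. Then $Y_z=(1-(z+i)R)^{-1}$, $R_z=RY_z$ and $\|Y_z\|\le C/|\im z|$. It follows that
\[
R_z(t)-R_z=Y_z(t)\,(R(t)-R)\,Y_z .
\]
Hence both $R_z(t)-R_z$ and $Y_z(t)-Y_z$ have norm at most $C|t|\,|\im z|^{-2}$. Adding the identities for $t$ and $-t$ gives
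\[
\|\delta_t^2R_z\|\le C|\im z|^{-3}\big(\|\delta^2_tR\|+t^2\big).
\]
Now use the Helffer--Sj\"ostrand formula $f(H)=\pi^{-1}\int\bar\partial\tilde f(z)R_z\,d^2z$. Here $\tilde f$ is a compactly supported extension of $f$ with $\bar\partial\tilde f=O(|\im z|^3)$. This proves the first two claims, and shows that
\[
f(H)'=-\frac1\pi\int\bar\partial\tilde f(z)\,R_zH'R_z\,d^2z .
\]

For the last claim, take $\tilde f(z)=z$ in a complex neighborhood of $\overline I$. Let $B=E_H(I)H'E_H(I)$, and let $H_I$ be the part of $H$ in the range of $E_H(I)$. By Stokes' formula,
\[
E_H(I)f(H)'E_H(I)=\frac1{2\pi i}\oint z\,(H_I-z)^{-1}B(H_I-z)^{-1}dz,
\]
where the contour surrounds $\overline I$. Letting the contour go to infinity, we see that this equals $B$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lattice}}

The matrix of $A_0$ connects nearest neighbors only, and its entries are $O(\bra n\ket)$. Finitely supported sequences form a core for $A_0$. The norm of a band matrix of fixed width is comparable to the supremum of its entries. We also use that $r\omega(1/r)$ is nondecreasing in $r$. Given $0<t\le1$, split a band matrix $B$ as $B_<+B_>$, where $B_<$ contains the rows with $\bra n\ket\le1/t$.

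The commutators $V_1'$ and $V_2'$ are band matrices with entries $O(\omega(1/\bra n\ket))$. So $V_1$ and $V_2$ are of class $C^1(A_0)$, with compact commutators.

For $B=V_1'$, we have $\|B_>\|\le C\omega(t)$ and $\|(B_<)'\|\le C\omega(t)/t$. Hence $\|B(\tau)-B\|\le C\omega(t)$ for $|\tau|\le t$. By \eqref{e:first}, $\omega_{V_1}(t)\le C\omega(t)$.

For $B=V_2$, we have $\|B_>\|\le t\omega(t)$ and $\|(B_<)''\|\le C\omega(t)/t$. Hence, for $|\tau|\le t$,
\[
\|\delta^2_\tau V_2\|\le4\|B_>\|+t^2\|(B_<)''\|\le Ct\omega(t).
\]

For $V_3$, note that $S\mapsto S(t)$ is a strongly continuous unitary group on the Hilbert space $\mathbf S_2$. Let $\mu$ be the spectral measure of $V_3'$ for this group. We have $\delta_\tau^2V_3=\int_0^\tau(V_3'(\sigma)-V_3'(-\sigma))\,d\sigma$. So, for $|\tau|\le t$,
\[
\|\delta_\tau^2V_3\|_{\mathbf S_2}^2=\int\Big(\frac{2-2\cos\tau x}x\Big)^2d\mu(x)\le\int\min\big(t^2|x|,4/|x|\big)^2d\mu(x).
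\]
Integrating against $t^{-3}dt$ gives $\int_0^\infty\omega_{V_3}(t)^2\,dt/t\le4\|V_3'\|_{\mathbf S_2}^2$.

Thus $H_V\in C^1(A_0)\cap\mathcal C^{1,2}(A_0)$, and both $V$ and $V'$ are compact. As at the end of Section \ref{singular}, $\re H_V$ satisfies \eqref{e:mourre} up to a compact operator on each interval whose closure avoids $4\Z$. By (F2), its eigenvalues can accumulate only at $4\Z$, and (M) holds near each point of $\overline{I_0}$. Cover $\overline{I_0}$ by finitely many intervals and apply Theorem \ref{t:main}. This gives the $L^p$ bound.

If $V$ is selfadjoint, this bound shows that $H_V$ is absolutely continuous outside a closed countable set. So it has no singular continuous spectrum. \qed

\subsection{Proof of Theorem \ref{t:nbody}}

Let $A$ be the generator of dilations, normalized so that $(-\Delta)(t)=-\e^{2t}\Delta$. A multiplication operator $w(x)$ is then transformed into $w(\e^{-t}x)$.

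We use the following form of the $N$-body Mourre estimate \cite{pss,fh}; see also \cite[Chapter 4]{cfks}. Suppose that, for each pair potential $v$, the operators
\[
v(1-\Delta)^{-1}\qquad\text{and}\qquad(1-\Delta)^{-1}(x\cdot\nabla v)(1-\Delta)^{-1}
\]
are compact on $L^2(\R^\nu)$. Then the set of thresholds of $H$ is closed and countable, and \eqref{e:mourre} holds up to a compact operator near every other point. These hypotheses hold here, since $x\cdot\nabla v^S=\operatorname{div}(xv^S)-\nu v^S$.

By (F2) and Corollary \ref{c:sa}, it remains to prove that $R=(H+i)^{-1}$ belongs to $C^1(A)\cap\mathcal C^{1,2}(A)$.

Denote by $\|\cdot\|_{(k)}$ the operator norm from the Sobolev space $H^k$ to $H^{-k}$. The dilations $\e^{itA}$, $|t|\le1$, are uniformly bounded on these spaces. If $w$ is a function of one relative coordinate $x\in\R^\nu$, integration by parts gives
\[
\|w'\|_{(1)}\le C\|\bra x\ket w\|_\infty,\qquad\|w''\|_{(2)}\le C\|\bra x\ket^2w\|_\infty .
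\]
Apply the first bound to $v^S$, and note that $(v^L)'=-x\cdot\nabla v^L$ is bounded. We get $\|H(\tau)-H\|_{(1)}\le C|\tau|$ for $|\tau|\le1$.

Let $|\tau|\le t\le1$. Split each function $w$ as $w_<+w_>$, where $w_<=w\mathbf 1_{\{\bra x\ket\le1/t\}}$. For $w=(v^L)'$, we have $\|w_>\|_\infty\le\omega(t)$ and $\|(w_<)'\|_{(1)}\le C\omega(t)/t$. For $w=v^S$, we have $\|w_>\|_\infty\le t\omega(t)$ and $\|(w_<)''\|_{(2)}\le C\omega(t)/t$. As in the previous subsection, it follows that
\[
\|\delta^2_\tau H\|_{(2)}\le Ct\omega(t).
\]

Finally, write $D_\tau=H(\tau)-H$. The resolvent identity gives
\[
R(\tau)-R=-RD_\tau R+RD_\tau R(\tau)D_\tau R .
\]
The potentials are bounded, so $R$ and $R(\tau)$ map $H^{k-2}$ boundedly into $H^k$ for $k=0,1,2$. Hence $\|R(\tau)-R\|\le C|\tau|$, and $R\in C^1(A)$. Adding the identities for $\tau$ and $-\tau$, we obtain
\[
\|\delta_\tau^2R\|\le C\big(t\omega(t)+t^2\big).
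\]
Thus $\omega_R(t)\le C\omega(t)$, and $R\in\mathcal C^{1,2}(A)$. \qed

\end{document}
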